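\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coef}{Coef}

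\begin{document}

\title{On the depth filtration in the Kaneko--Zagier conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneko and Zagier predict that their correspondence between finite multiple zeta values (FMZVs) and multiple zeta values (MZVs) lowers the depth by exactly one. This requires that, modulo $\zeta(2)$, the MZVs of depth at most $d$ are spanned by the symmetric multiple zeta values (SMZVs) of depth at most $d+1$, which has been known for $d\leq 2$. We prove it in every weight for $d=3$ and $d=4$, and in every even weight for $d=5$. The general case remains open. As applications, we extend the parity theorem for FMZVs from depth four to depth six and we lower the depth of products of FMZVs.
\end{abstract}

\maketitle

\section{Introduction}
Hoffman \cite{Ho} and Zhao \cite{Zh} found many congruences among multiple harmonic sums modulo primes. Kaneko and Zagier explained these congruences by a conjectural dictionary with the usual multiple zeta values (MZVs). An \emph{index} is a possibly empty tuple $\bk=(k_1,\dots,k_r)$ of positive integers, with \emph{weight} $\wt(\bk):=k_1+\cdots+k_r$ and \emph{depth} $\dep(\bk):=r$. We put $\zeta(\bk):=\sum_{n_1>\cdots>n_r>0}n_1^{-k_1}\cdots n_r^{-k_r}$, and we use the shuffle regularization with $\zeta(1)=0$ when $k_1=1$. Let $\cZ_w$ be the $\Q$-span of the MZVs of weight $w$ and let $\overline{\cZ}_w:=\cZ_w/\zeta(2)\cZ_{w-2}$.

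\begin{definition}[Kaneko and Zagier \cite{KZ}]
For an index $\bk$ of weight $w$, \emph{the finite multiple zeta value} (FMZV) and \emph{the symmetric multiple zeta value} (SMZV) are
\begin{align}
\zeta_{\cA}(\bk)&:=\Biggl(\sum_{p>n_1>\cdots>n_r>0}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}\bmod p\Biggr)_p\in\cA:=\prod_p\mathbb{F}_p\Big/\bigoplus_p\mathbb{F}_p,\notag\\
\zeta_{\cS}(\bk)&:=\sum_{i=0}^r(-1)^{k_1+\cdots+k_i}\zeta(k_i,\dots,k_1)\zeta(k_{i+1},\dots,k_r)\in\overline{\cZ}_w.\label{SMZV}
\end{align}
\end{definition}

The Main Conjecture of \cite{KZ} says that $\zeta_{\cA}(\bk)\mapsto\zeta_{\cS}(\bk)$ is an isomorphism from the algebra of FMZVs to the algebra of MZVs modulo $\zeta(2)$, and that it matches FMZVs of depth at most $d+1$ with MZVs of depth at most $d$. Let $D_d\overline{\cZ}_w$ (resp.\ $S_d\overline{\cZ}_w$) be the span of the MZVs (resp.\ SMZVs) of weight $w$ and depth at most $d$. The assertion on depth then reads as follows.

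\begin{conjecture}[Kaneko and Zagier]\label{conj}
For all $w,d\geq0$, we have $S_{d+1}\overline{\cZ}_w=D_d\overline{\cZ}_w$.
\end{conjecture}

The rest of the Main Conjecture follows from the dimension and direct sum conjectures for MZVs and FMZVs, as shown by Seki \cite[Theorem E]{Se1}. He points out that Conjecture \ref{conj} is what is needed to obtain the whole of it from these hypotheses \cite[Remark 5.4]{Se1}.

The inclusion $S_{d+1}\overline{\cZ}_w\subset D_d\overline{\cZ}_w$ is known \cite{KZ,Y}, and Yasuda \cite{Y} proved that the SMZVs of all depths span $\overline{\cZ}_w$. His argument works modulo products and then expands products by the harmonic product formula. That expansion costs one extra unit of depth for each extra factor, so products are the obstacle to Conjecture \ref{conj}. They do not occur for $d\leq1$. The case $d=2$ follows from recent work of Bachmann and Risan \cite{BR}; see also the work of Kina discussed there, and Hara, Sakugawa and Tasaka \cite{HST}.

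Our aim is to settle the next cases.

\begin{theorem}[Main Theorem]\label{main}
The equality $S_{d+1}\overline{\cZ}_w=D_d\overline{\cZ}_w$ holds for every weight $w$ if $d\leq4$, and for every even weight $w$ if $d=5$.
\end{theorem}

We prove the stronger statement for motivic MZVs (Theorem \ref{motivic}). Depth four is the first depth in which the depth-graded motivic Lie algebra needs generators other than those of depth one \cite{B2}, and our proof requires no knowledge of these generators. We do not prove Conjecture \ref{conj} in general. Remark \ref{limit} says where the argument stops.

The motivic statement has unconditional consequences for FMZVs. By analogy with the parity theorem for MZVs, an FMZV is expected to reduce to lower depth when its weight and depth have the same parity. The known result is the following.

\begin{theorem}[Bachmann and Risan \cite{BR}]
If $\dep(\bk)\leq4$, $\bk$ is non-empty and $\wt(\bk)\equiv\dep(\bk)\pmod 2$, then $\zeta_{\cA}(\bk)$ is a $\Q$-linear combination of FMZVs of the same weight and of smaller depth.
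\end{theorem}

We extend it by two depths.

\begin{theorem}[cf.\ Section \ref{sec:finite}]\label{parity}
The same conclusion holds if $\dep(\bk)\leq6$.
\end{theorem}

The plan is as follows. Section \ref{sec:cyclic} is independent of zeta values. It contains two vanishing theorems and the operators that turn identities of cyclic words into functional equations of polynomials. In Section \ref{sec:symmetric}, we express SMZVs by cyclic words and prove the Main Theorem. Section \ref{sec:finite} gives the applications to FMZVs.

\section{Cyclic words and functional equations of polynomials}\label{sec:cyclic}
\subsection{Notations for words and traces}
Let $L$ be the free Lie algebra over $\Q$ on two letters $a,e$, so that $U(L)=\Q\langle a,e\rangle$. The degree in $e$ is called the \emph{depth}. Put $z_n:=\ad(a)^ne$ for $n\geq0$, so that $z_0=e$. By Lazard elimination, $L=\Q a\oplus\fn$, where $\fn$ is the free Lie algebra on the $z_n$. Let $\fn_m$ be its part of depth $m$.

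We regard an element $F\in U(\fn)$ of depth $r\geq1$ as a polynomial $F(u_1,\dots,u_r)$ through $z_{n_1}\cdots z_{n_r}\mapsto u_1^{n_1}\cdots u_r^{n_r}$. Then $\ad(a)$ is the multiplication by $u_1+\cdots+u_r$. We put
\[
\cyc(F):=\sum_{i\in\Z/r\Z}F(u_i,\dots,u_{i+r-1})\in\Q[u_0,\dots,u_{r-1}].
\]
This polynomial vanishes exactly when $F$ vanishes as a combination of cyclic words in the letters $z_n$.

Let $\tr\colon U(L)\to U(L)/[U(L),U(L)]$ be the projection to cyclic words in $a$ and $e$. For $F\in U(L)$ of depth $r\geq1$, we define $F[x_0,\dots,x_r]$ through $a^{n_0}ea^{n_1}\cdots ea^{n_r}\mapsto x_0^{n_0}\cdots x_r^{n_r}$. With subscripts read modulo $r$, we have
\begin{equation}\label{trace x}
\tr(F)=0\iff\sum_{i\in\Z/r\Z}F[x_i,x_{i+1},\dots,x_{i+r}]=0.
\end{equation}
If $F\in U(\fn)$, then $F[x_0,\dots,x_r]=F(x_0-x_1,\dots,x_{r-1}-x_r)$, and hence
\begin{equation}\label{trace u}
\tr(F)=0\iff\cyc(F)=0\ \text{ on }\ u_0+\cdots+u_{r-1}=0.
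\end{equation}

We identify the symmetric algebra $\Sym(L)$ with $U(L)$ by symmetrization, which commutes with $\ad(L)$. \emph{A dot denotes the product of $\Sym(L)$, and juxtaposition denotes the product of $U(L)$.} A power of an element of $L$ is the same for both. For $\ell\in L$ and $Y\in\Sym(L)$, we have
\begin{equation}\label{trace rules}
\tr(\ell\cdot Y)=\tr(\ell Y),\qquad\tr(\ad(\ell)Y)=0.
\end{equation}
The same rules hold for $\cyc$ if $\ell\in\fn$ and $Y\in\Sym(\fn)$. The antipode of $U(\fn)$ is written $F\mapsto F^*$. It acts on $\Sym^i(\fn)$ by $(-1)^i$.

\subsection{Two vanishing theorems}
The following two theorems are proved in Subsection \ref{subsec:proofs}.

\begin{theorem}\label{kernel}
Let $\ell\in\fn_m$ satisfy $\cyc(\ell e)=0$. Then $\ell\in[e,\fn_{m-1}]$ in each of the following cases$:$
\begin{enumerate}
\item $m=2$ or $m=3$;
\item $m=4$, the polynomial $\ell$ is homogeneous of odd degree, and $\tr(\ell e^2)=0$.
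\end{enumerate}
\end{theorem}

\begin{definition}
Let $K$ be a field of characteristic $0$ and $c\in K$. For a symmetric polynomial $P\in K[t_1,\dots,t_j]$, put
\[
P^\sharp(t_0,\dots,t_j):=\sum_{b=0}^jP(t_0,\dots,\widehat{t_b},\dots,t_j).
\]
We say that $P$ \emph{satisfies} $(E_c)$ if, on the hyperplane $t_0+\cdots+t_j=c$, the function $P^\sharp$ is a sum of polynomials each of which omits two of the variables $t_0,\dots,t_j$.
\end{definition}

\begin{theorem}\label{rigidity}
Let $j\in\{1,2,3\}$ and $c\neq0$. Let $P\in K[t_1,\dots,t_j]$ be symmetric, odd in each variable and divisible by $(t_1\cdots t_j)^3$. If $j=3$, assume that the coefficient of $t_3^3$ in $P$ satisfies $(E_0)$ as a polynomial in $t_1,t_2$. If $P$ satisfies $(E_c)$, then $P=0$.
\end{theorem}

\subsection{Contraction operators}
Our first operator is a form of the cyclic derivative of Rota, Sagan and Stein \cite{RSS}. Let $\varepsilon$ be a new letter, put $\varepsilon_n:=\ad(a)^n\varepsilon$, and let $\delta$ be the derivation with $\delta a=0$ and $\delta e=\varepsilon$. For $\ell\in\fn$, there are unique $\omega_n(\ell)\in U(\fn)$ such that $\delta\ell=\sum_n\ad(\omega_n(\ell))\varepsilon_n$. Here $\ad$ is extended to an action of the enveloping algebra. We put $\omega_n(a):=0$.

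\begin{definition}
For a product $Y$ in $\Sym(L)$ of elements $\ell_1,\dots,\ell_s\in L$, let $Y_i$ be the product with $\ell_i$ omitted. We define $\nabla\colon\Sym(L)\to\Q[u_0]\otimes\Sym(L)$ by
\[
\nabla Y:=\sum_{n\geq0}u_0^n\,\nabla_nY,\qquad\nabla_nY:=\sum_{i=1}^s\ad(\omega_n(\ell_i)^*)Y_i.
\]
For a variable $t$, let $\iota_t$ be the derivation of $\Sym(L)[t]$ over $\Q[t]$ given by
\[
\iota_t(a)=0,\qquad\iota_t(z_n)=t^n,\qquad\iota_t(\fn_m)=0\quad(m\geq2).
\]
\end{definition}

\begin{lemma}\label{operators}
Let $Y\in\Sym(L)$ be homogeneous of positive depth.
\begin{enumerate}
\item If $Y\in\Sym(\fn)$, then $\nabla Y=\cyc(Y)$ and $\iota_t\nabla Y=\nabla\iota_tY$.
\item If $\tr(Y)=0$, then $\iota_{t_1}\cdots\iota_{t_q}\nabla Y$ vanishes under the substitution $u_0=-\ad(a)-t_1-\cdots-t_q$.
\item We have $\nabla(\ad(e)Y)=-(u_0+\ad(a))\,\partial Y/\partial a$, where $\Sym(L)=\Sym(\fn)[a]$.
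\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{trace rules}), applied with the additional letter $\varepsilon$, we have
\[
\tr(\delta Y)=\sum_n\tr(\varepsilon_n\nabla_nY)=\tr\Bigl(\varepsilon\sum_n(-\ad(a))^n\nabla_nY\Bigr).
\]
If $Y\in\Sym(\fn)$, the first equality already holds for cyclic words in the letters $z_n$ and $\varepsilon_n$. This gives $\nabla Y=\cyc(Y)$. The second part of (1) holds because $\iota_t$ commutes with $\ad(\fn)$ on $\Sym(\fn)$.

If $\tr(Y)=0$, the display gives $\sum_n(-\ad(a))^n\nabla_nY=0$. Then (2) follows from
\begin{equation}\label{commutation}
\iota_t\ad(a)=(\ad(a)+t)\iota_t,
\end{equation}
which can be checked on $L$.

For (3), note that $[e,a]=-z_1$, and that $\omega_n([e,\ell])^*=\delta_{n,0}\,\ell-\omega_n(\ell)^*e$ for $\ell\in\fn$, where $\delta_{n,0}$ is the Kronecker symbol. In $\nabla(\ad(e)Y)$ the terms $\ad(\omega_n(\ell_i)^*e)Y_i$ therefore cancel, and for a product of factors $\ell_i\in\fn\cup\{a\}$ we are left with
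\[
\sum_{\ell_i\in\fn}\ad(\ell_i)Y_i-u_0\,\partial Y/\partial a.
\]
The sum of $\ad(\ell_i)Y_i$ over all $i$ is zero by antisymmetry of the bracket. Hence the first term equals $-\ad(a)\,\partial Y/\partial a$.
\end{proof}

Let $Y\in\Sym^{q+2}(L)$ have depth $q+m+1$ with $m\geq1$. We put
\[
I(Y):=\iota_{t_1}\cdots\iota_{t_q}\nabla Y\in\Q[t_1,\dots,t_q,u_0]\otimes\fn_m\subset\Q[t_1,\dots,t_q,u_0,\dots,u_m].
\]
This polynomial is symmetric in the $t_i$. If $\tr(Y)=0$, it vanishes on the hyperplane where the sum of all its variables is zero.

Suppose that $Y$ is a product of factors, each of which is $a$, some $z_n$, or an element of $\fn$ of depth at least $2$. Expand $I(Y)$ by the Leibniz rule. In each term, one factor is removed by $\nabla$ and one factor remains at the end. Each of the other $q$ factors is \emph{consumed} by one of the $\iota_{t_i}$. Since $\ad(\fn)$ raises the depth, we have the following rule:
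\begin{itemize}
\item[$(\ast)$] A factor of depth at least $2$ is never consumed. If a factor $z_n$ is consumed by $\iota_{t_i}$, then $\nabla$ has not acted on it, and the term depends on $t_i$ only through the factor $t_i^n$.
\end{itemize}

\begin{lemma}\label{commutator}
Let $n,m\geq1$ and $R\in\fn_{n+m-1}$. Then $I(a^n\cdot[e,R]\cdot e)$ is a sum of polynomials each of which has degree at most $1$ in one of $t_1,\dots,t_n$, apart from an additional term $-t_1R(t_1)$ when $n=m=1$.
\end{lemma}

\begin{proof}
Lemma \ref{operators} (3) for $a^n\cdot R\cdot e$ and (\ref{commutation}) give
\[
I(a^n\cdot[e,R]\cdot e)=nI(a^{n-1}\cdot z_1\cdot R\cdot e)-n\Bigl(\sum_it_i+\sum_iu_i\Bigr)\iota_{t_1}\cdots\iota_{t_n}(a^{n-1}\cdot R\cdot e).
\]
Suppose that $R$ has depth at least $2$. In each term of the first summand, $z_1$ or $e$ is consumed, so $(\ast)$ applies. The second summand is zero if $n\geq2$, and it has degree at most $1$ in $t_1$ if $n=1$. If $n=m=1$, the right-hand side is
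\[
t_1\cyc(R\cdot e)+\cyc(z_1\cdot R)+R(t_1)(u_0+u_1)-(t_1+u_0+u_1)(R(t_1)+R(u_1)),
\]
which has the stated form.
\end{proof}

\subsection{Proofs of Theorem \ref{kernel} and Theorem \ref{rigidity}}\label{subsec:proofs}
\begin{proof}[Proof of Theorem $\ref{kernel}$]
We work with cyclic words in the letters $z_n$. Split $\ell$ according to the number $s$ of letters different from $e=z_0$. Each component satisfies $\cyc(\ell e)=0$, and so does every element of $[e,\fn]$.

The components with $s=0$ and $s=m$ vanish, the latter because a cyclic word with a single $e$ can be cut at that letter. The component with $s=1$ is a combination of elements $\ad(e)^{m-1}z_n\in[e,\fn]$.

Let $s=2<m$ and put $n=m-2$. Modulo $[e,\fn]$, the component is $\sum_{i,i'\geq1}c_{ii'}[z_i,\ad(e)^nz_{i'}]$. We may assume $c_{i'i}=(-1)^{n+1}c_{ii'}$, because the brackets have this symmetry modulo $[e,\fn]$. After multiplication by $e$, the component is cyclically equal to $-\sum c_{ii'}z_i\ad(e)^{n+1}z_{i'}$. There the cyclic word $z_ie^{n+1}z_{i'}$ has coefficient $-2c_{ii'}$. Hence all $c_{ii'}$ vanish. This proves (1).

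For (2), only the component with $s=3$ remains. It has the form $\ad(f)e$, where $f$ is a combination of words of length $3$ in $z_1,z_2,\dots$. The cyclic words of $(\ad(f)e)e$ in which the two letters $e$ are adjacent add up to $(f+f^*)e^2$. Hence $f^*=-f$, that is, $f\in\fn\oplus\Sym^3(\fn)$. The part in $\fn$ contributes an element of $[e,\fn]$, and $\tr([e,R]e^2)=0$ for all $R$. So we may assume that $\ell=\ad(f)e$, where $f(x,y,z)$ is a symmetric polynomial, divisible by $xyz$ and homogeneous of odd degree.

For $v\in\fn_1$, the element $(\ad(v)^3e)e^2$ is cyclically equal to $3vev^2e^2-3v^2eve^2$. By polarization and (\ref{trace u}), the hypothesis $\tr(\ell e^2)=0$ becomes
\begin{equation}\label{hexagon}
\sum_{i\in\Z/6\Z}\bigl(f(u_i,u_{i+1},u_{i+3})-f(u_i,u_{i+2},u_{i+3})\bigr)=0\quad\text{on}\quad u_0+\cdots+u_5=0.
\end{equation}
Setting $u_4=u_5=0$, we obtain
\begin{equation}\label{reflection}
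f(T,x,y)=f(-T-x-y,x,y).
\end{equation}
Suppose $f\neq0$, and let $T^Mg(x,y)$ be the leading term of $f(T,x,y)$ in $T$. Then $M$ is positive, and it is even by (\ref{reflection}). Put $\sigma=u_2+u_3+u_4+u_5$, $u_0=T$ and $u_1=-T-\sigma$ in (\ref{hexagon}). By (\ref{reflection}), we have $f(T,-T-\sigma,x)=f(T,\sigma-x,x)$. The coefficient of $T^M$ thus gives
\[
g(u_2,u_4)+g(u_4,u_5)+g(u_3,\sigma-u_3)=g(u_2,u_3)+g(u_3,u_5)+g(u_4,\sigma-u_4).
\]
For $u_4=0$, this says $g(u_3,u_2+u_5)=g(u_3,u_2)+g(u_3,u_5)$. Since $g$ is symmetric, it is a constant multiple of $xy$. So $f$ has the even degree $M+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{rigidity}$]
We use induction on $j$, for all fields $K$ at once. If $j=1$, then $P(t)+P(c-t)=P(t)-P(t-c)$ is constant. Hence $\deg P\leq1$, and so $P=0$.

Let $j\in\{2,3\}$ and suppose $P\neq0$. Let $P_0$ be the homogeneous component of $P$ of top degree $N$. By oddness, $P$ has no component of degree $N-1$. Let $\mathcal{X}$ be the space of functions on $t_0+\cdots+t_j=0$ spanned by the polynomials that omit two variables. Write $\partial_b=\partial/\partial t_b$. The space $\mathcal{X}$ is graded and stable under the operators $\partial_0-\partial_b$.

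Replace every $t_b$ by $t_b+c/(j+1)$ in $(E_c)$ and take the components of degrees $N$ and $N-1$. We find that the restrictions of $P_0^\sharp$ and $(\partial_0+\cdots+\partial_j)P_0^\sharp$ belong to $\mathcal{X}$. Hence so does the restriction of $\partial_0P_0^\sharp$.

Let $G$ be the derivative of $P_0$ in its last variable. It is even in that variable and divisible by its square. Using $t_1,\dots,t_j$ as coordinates and putting $x:=t_1+\cdots+t_j=-t_0$, we obtain
\[
F:=\sum_{b=1}^jG(t_1,\dots,\widehat{t_b},\dots,t_j,x)=g+h.
\]
Here $g$ is a sum of polynomials omitting one of $t_1,\dots,t_j$, and $h$ is a sum of polynomials in $x$ and $j-2$ of these variables. The operator $V:=\prod_{1\leq b<b'\leq j}(\partial_b-\partial_{b'})$ commutes with multiplication by $x$ and kills $h$. Thus $VF=Vg$, and
\begin{equation}\label{cauchy}
\partial_1\cdots\partial_j\,VF=0.
\end{equation}

We claim that $x^j$ divides $VF$. This is clear for $j=2$. For $j=3$, let $Q$ be the coefficient of $t_3^3$ in $P_0$. Then $F\equiv3x^2Q^\sharp(t_1,t_2,t_3)\pmod{x^4}$. The polynomial $Q$ satisfies $(E_0)$, being a homogeneous component of a polynomial which does. So $VQ^\sharp$ vanishes on $x=0$, and the claim follows.

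If $VF=x^sH$ with $s\geq j$ and $x\nmid H$, then the left-hand side of (\ref{cauchy}) is congruent to $s(s-1)\cdots(s-j+1)x^{s-j}H\not\equiv0$ modulo $x^{s-j+1}$. Therefore $VF=0$.

Now regard $F$ as a function on the hyperplane $t_1+\cdots+t_j=x$ over the field $K(x)$. On this hyperplane, the kernel of $V$ is spanned by the polynomials omitting two variables. This is clear for $j=2$. For $j=3$, translate the plane to pass through the origin; then both spaces have dimension $\min(n+1,3)$ in degree $n$. Hence $G(t_1,\dots,t_{j-1},x)$ satisfies $(E_x)$ over $K(x)$. The induction hypothesis gives $G=0$, and so $P_0=0$, a contradiction.
\end{proof}

\section{The depth of symmetric multiple zeta values}\label{sec:symmetric}
\subsection{The ring $\cM$}
Let $\cM=\bigoplus_w\cM_w$ be the algebra of motivic MZVs modulo the motivic $\zeta(2)$ \cite{B1}. We write $\zeta^{\cM}(\bk)$ for the shuffle regularized motivic MZVs in $\cM$, and define $\zeta^{\cM}_{\cS}(\bk)$ by the formula (\ref{SMZV}). Let $D_d$ (resp.\ $S_d$) be the span of all $\zeta^{\cM}(\bk)$ (resp.\ $\zeta_{\cS}^{\cM}(\bk)$) with $\dep(\bk)\leq d$. In particular, $D_0=S_0=\Q$.

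Let $\Phi\in\cM\langle\!\langle a,e\rangle\!\rangle$ be the group-like series without linear terms in which $a^{k_1-1}e\cdots a^{k_r-1}e$ has the coefficient $(-1)^r\zeta^{\cM}(k_1,\dots,k_r)$. The shuffle product preserves the depth. So $D_d$ is also the span of the coefficients of $\Phi$ in depth at most $d$, it is spanned by convergent indices, and $D_dD_{d'}\subset D_{d+d'}$. We need the following known results.

\begin{proposition}\label{known}
\begin{enumerate}
\item We have $a+\Phi^{-1}e\Phi=\Phi(a,-a-e)^{-1}(a+e)\Phi(a,-a-e)$.
\item If $d\geq1$ and $w\not\equiv d\pmod2$, then $D_d\cap\cM_w=D_{d-1}\cap\cM_w$.
\item There are linear maps $\cM_w\to\overline{\cZ}_w$ sending $\zeta^{\cM}(\bk)$ to $\zeta(\bk)$ and $\zeta_{\cS}^{\cM}(\bk)$ to $\zeta_{\cS}(\bk)$.
\item There is a $\Q$-algebra homomorphism $\cM\to\cA$ sending $\zeta_{\cS}^{\cM}(\bk)$ to $\zeta_{\cA}(\bk)$.
\end{enumerate}
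\end{proposition}

\begin{proof}
The series $\Phi$ is a point of the Grothendieck--Teichm\"uller group $\mathrm{GRT}_1$, and (1) is Drinfeld's relation \cite[(5.14)]{Dr}. Assertion (2) is the parity theorem \cite{IKZ,B2}. Its usual form, modulo products of total depth at most $d$, implies (2) by induction, since a product of the wrong parity has a factor of the wrong parity. Assertion (3) comes from the period map \cite{B1}.

Assertion (4) rests on work of Akagi--Hirose--Yasuda, Chatzistamatiou, Furusho, Jarossay and \"Unver. A proof is given in \cite[Section 2]{Se2} for the algebra defined by the confluence relations. That algebra is the algebra of motivic MZVs by \cite{Hi} and \cite{B1}.
\end{proof}

The precise form of our main result is the following.

\begin{theorem}\label{motivic}
We have $S_{d+1}=D_d$ for $d\leq4$, and $S_6\cap\cM_w=D_5\cap\cM_w$ for even $w$.
\end{theorem}

Theorem \ref{main} follows from it by Proposition \ref{known} (3).

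\subsection{Symmetric multiple zeta values as traces}
For a series $F$ with coefficients in $\cM$, let $F_m$ be its part of depth $m$ and $\Coef(F)$ the $\Q$-span of its coefficients. A \emph{linear form of weight $w$} is a linear map $\cM\to\Q$ which vanishes on $\cM_{w'}$ for $w'\neq w$. We apply it to series coefficientwise. Put
\[
\Psi:=\Phi^{-1}e\Phi,\qquad\alpha:=\Phi a\Phi^{-1}=a-[a,\Phi]\Phi^{-1}=a+\alpha_1+\alpha_2+\cdots.
\]
Here $\Phi$ is a series in the $z_n$, and $\Psi$ and $\alpha-a$ are Lie series in the $z_n$. We have $\Coef(\alpha_m)\subset D_m$. The coefficients of $\alpha_m$ in polynomial degree $n$ have weight $n+m-1$. We write $\varphi:=\alpha_1$, so that
\[
\varphi(u)=\sum_{n\geq3,\ n\text{ odd}}\zeta^{\cM}(n)u^n.
\]

\begin{lemma}\label{first trace}
For $r\geq0$, the space $\sum_{n\geq0}\Coef(\tr(\alpha^ne)_{r+1})$ is the span of the $\zeta^{\cM}_{\cS}(\bk)$ with $\dep(\bk)=r$.
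\end{lemma}

\begin{proof}
We have $\tr(\alpha^ne)=\tr(a^n\Psi)$. By (\ref{trace x}) and the Vandermonde determinant, a linear form of weight $w$ kills $\tr(a^n\Psi)_{r+1}$ for all $n$ if and only if it kills $\Psi_{r+1}[x_0,x_1,\dots,x_r,x_0]$. This series is invariant under translation, so we may put $x_0=0$. Since $\Phi$ is group-like, the coefficient of $ea^{k_1-1}e\cdots a^{k_r-1}e$ in $\Psi$ is $(-1)^r\zeta_{\cS}^{\cM}(k_1,\dots,k_r)$.
\end{proof}

Drinfeld's relation was used to lower the depth of the coefficients of $\Psi$ by Jarossay \cite{J}. We use it through traces. Part (1) below is the known inclusion.

\begin{proposition}\label{second trace}
\begin{enumerate}
\item For $d\geq0$, we have $S_{d+1}\subset D_d$.
\item For $d\geq1$ and $n\geq0$, we have $\Coef(\tr(\alpha^n\cdot e^2)_{d+2})\subset S_{d+1}+D_{d-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{known} (1), the series $\alpha+e=\Phi(a+\Psi)\Phi^{-1}$ is conjugate to $a+e$. Hence
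\[
\sum_{i=0}^N\binom{N}{i}\tr(\alpha^{N-i}\cdot e^i)=\tr((a+e)^N)\qquad(N\geq0).
\]
Take the part of depth $d+2$. The term $i=0$ is $\tr(a^N)$ and contributes nothing. The $i$-th term has coefficients in $D_{d+2-i}$ and vanishes for $i>d+2$. The right-hand side has rational coefficients. By Lemma \ref{first trace}, solving for the term $i=1$ gives (1), and solving for the term $i=2$ gives (2).
\end{proof}

Put $A_m:=\cyc(\alpha_me)$, a series in $u_0,\dots,u_m$. Let $\overline{\alpha}_2$ be the part of $\alpha_2$ which does not contain the letter $z_0$. We also put $\Pi_m:=D_{m-1}+\sum_{0<i<m}D_iD_{m-i}$. The next lemma plays the role of Yasuda's computation modulo products \cite{Y}.

\begin{lemma}\label{generators}
We have $D_m=\Coef(A_m)+\Pi_m$ for $m\geq1$, and $D_2=\Coef(\overline{\alpha}_2)+\Pi_2$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear form of weight $w\geq1$ which kills $\Pi_m$. Then $f:=\lambda(\Phi_m)$ is homogeneous of degree $w-m$, and
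\[
\lambda(\alpha_m)=-(u_1+\cdots+u_m)f,\qquad\lambda(\Psi_{m+1})=[e,f].
\]
We must show that $f=0$ if $\lambda(A_m)=0$, and also if $m=2$ and $\lambda(\overline{\alpha}_2)=0$.

Put $\sigma=u_0+\cdots+u_m$ and $f_i=f(u_{i+1},\dots,u_{i+m})$ for $i\in\Z/(m+1)\Z$. The form $\lambda$ kills $S_m\subset D_{m-1}$. By the proof of Lemma \ref{first trace}, it kills $\Psi_{m+1}[x_0,\dots,x_m,x_0]$. So $[e,f]$ vanishes when its variables add up to zero, which means that all $f_i$ agree on $\sigma=0$. As $f_i$ omits $u_i$, it is obtained from $f_0$ by replacing $u_i$ with $u_i-\sigma$. By Euler's formula for homogeneous polynomials,
\[
-\lambda(A_m)=\sum_i(\sigma-u_i)f_i\equiv\sum_i(\sigma-u_i)\Bigl(f_0-\sigma\frac{\partial f_0}{\partial u_i}\Bigr)\equiv w\sigma f_0\pmod{\sigma^2}.
\]
Thus $\lambda(A_m)=0$ implies $\sigma\mid f_0$. Since $f_0$ omits $u_0$, this gives $f=0$.

Let $m=2$ and $\lambda(\overline{\alpha}_2)=0$. By Proposition \ref{known} (2), we may assume that $w$ is even. Then $(u_1+u_2)f$ is a constant multiple of $u_1^{w-1}-u_2^{w-1}$, which is not divisible by $u_1+u_2$. Hence $f=0$.
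\end{proof}

\subsection{Proof of Theorem \ref{motivic}}
Fix $1\leq d\leq4$ and $w\geq1$ with $w\equiv d\pmod2$. Let $\nu$ be a linear form of weight $w$ which kills $S_{d+1}+D_{d-1}$. We will show that it kills $D_d$. By Proposition \ref{second trace} (2),
\begin{equation}\label{basic}
\tr\bigl(\nu((\alpha^n)_d)\cdot e^2\bigr)=0\qquad(n\geq1).
\end{equation}
For $0\leq j\leq d-1$, we consider the polynomial
\[
P_j:=\nu\bigl(\varphi(t_1)\cdots\varphi(t_j)A_{d-j}(u_0,\dots,u_{d-j})\bigr)
\]
and the following condition:
\begin{itemize}
\item[$(C_j)$] $\nu(\gamma\,\alpha_{d-j})\in[e,\fn]$ for every product $\gamma$ of $j$ coefficients of $\varphi$.
\end{itemize}
As a polynomial in $t_1,\dots,t_j$, the polynomial $P_j$ is symmetric, odd in each variable and divisible by $(t_1\cdots t_j)^3$.

\begin{lemma}\label{equation}
Let $0\leq j\leq d-1$ and $m=d-j$. Assume $(C_i)$ for all $i<j$. Put $P=P_j$ if $m\geq2$, and $P=(\partial/\partial u_0-\partial/\partial u_1)P_j$ if $m=1$. Then $P$ satisfies $(E_c)$ over $K=\Q(u_0,\dots,u_m)$, with $c=-(u_0+\cdots+u_m)$. For $j=0$, this means $P=0$.
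\end{lemma}

\begin{proof}
Let $Y=\nu((\alpha^{j+1})_d)\cdot e^2$ and form $I(Y)$ with the variables $t_0,\dots,t_j$. By (\ref{basic}), it vanishes on $t_0+\cdots+t_j=c$. Call a polynomial \emph{negligible} if it is a sum of polynomials, each of which omits some $t_b$ and has degree at most $1$ in some other $t_{b'}$. We claim that
\begin{equation}\label{expansion}
I(Y)=2(j+1)!\,P_j^\sharp+\Theta(t_0,\dots,t_j)+(\text{negligible}),
\end{equation}
where $\Theta$ does not depend on the $u_i$, and $\Theta=0$ if $m\geq2$.

Write $\alpha=a+\varphi+\beta$ with $\beta=\alpha_2+\alpha_3+\cdots$. Expand $\alpha^{j+1}$ into the products $a^n\cdot\varphi^i\cdot\beta^s$ with $n+i+s=j+1$. By $(\ast)$, a term of $I(Y)$ in which both copies of $e$ are consumed is negligible. We examine the other terms, recalling that exactly two factors are not consumed.

If $s\geq2$, there are no other terms.

If $s=1$, the two factors not consumed are $\beta$ and one copy of $e$. All the factors $\varphi$ are consumed, and only the part $\alpha_{d-i}$ of $\beta$ contributes. Up to negligible terms, we obtain a constant multiple of the symmetrization in $t_0,\dots,t_j$ of
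\[
\nu\bigl(\varphi(t_1)\cdots\varphi(t_i)\,I(a^n\cdot\alpha_{d-i}\cdot e)\bigr),
\]
where the inner $I$ uses the variables $t_{i+1},\dots,t_j$. This expression omits $t_0$. If $n\geq1$, then $i<j$. By $(C_i)$ and Lemma \ref{commutator}, the expression is then negligible, except for a contribution to $\Theta$ when $n=m=1$. The case $n=0$ occurs exactly when $m\geq2$. The expression is then $P_j$ by Lemma \ref{operators} (1), and the total contribution is $2(j+1)!\,P_j^\sharp$.

If $s=0$, then $i=d$, so that $n=0$ and $m=1$. The terms in which exactly one $e$ is consumed give $2(j+1)!\,P_j^\sharp$. The terms in which no $e$ is consumed contribute to $\Theta$. This proves (\ref{expansion}).

Average (\ref{expansion}) over the permutations of $t_0,\dots,t_j$. This changes neither $I(Y)$ nor $P_j^\sharp$. The negligible part becomes a sum of polynomials $g+(t_b+t_{b'})h$, where $g$ and $h$ omit both $t_b$ and $t_{b'}$. On the hyperplane, $t_b+t_{b'}$ can be expressed by the remaining variables. This proves the lemma for $m\geq2$. For $m=1$, we also apply $\partial/\partial u_0-\partial/\partial u_1$, which is tangent to the hyperplane and kills $\Theta$.
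\end{proof}

\begin{lemma}\label{period}
Let $d=4$ and assume $(C_2)$. For every product $\gamma$ of two coefficients of $\varphi$, the polynomial $Q:=\nu(\gamma\,\varphi(t_1)\varphi(t_2))$ satisfies $(E_0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{first trace}, the coefficients of $\tr(\alpha^2e)_3=\tr((\varphi^2+2a\cdot\alpha_2)\cdot e)$ lie in $S_2\subset D_1$. After multiplication by $\gamma$, they lie in $D_3$ and are killed by $\nu$. Write $\nu(\gamma\alpha_2)=[e,R]$ with $R\in\fn_1$. The trace of $\ad(e)(a\cdot R\cdot e)$ is zero, so $\tr(a\cdot[e,R]\cdot e)=\tr(z_1\cdot R\cdot e)$. By (\ref{trace u}), we obtain on $u_0+u_1+u_2=0$
\[
Q^\sharp(u_0,u_1,u_2)=-\sum_{i\neq i'}u_{i'}R(u_i)=\sum_iu_iR(u_i).\qedhere
\]
\end{proof}

\begin{proposition}\label{vanishing}
We have $P_j=0$ for $0\leq j\leq d-1$, and $(C_j)$ holds for $0\leq j\leq d-2$.
\end{proposition}

\begin{proof}
We use induction on $j$. Let $m=d-j$, and let $P$ be as in Lemma \ref{equation}. That lemma gives $P=0$ if $j=0$. If $j\geq1$, we get $P=0$ from Theorem \ref{rigidity}. The additional hypothesis for $j=3$, where $d=4$, is supplied by Lemma \ref{period}.

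If $m=1$, then $P=\nu\bigl(\varphi(t_1)\cdots\varphi(t_j)(\varphi'(u_0)-\varphi'(u_1))\bigr)$. Since $\varphi(0)=\varphi'(0)=0$, setting $u_1=0$ shows that $P_j=0$.

If $m\geq2$, then $P_j=P=0$. This says that $\cyc(\ell e)=0$ for each element $\ell=\nu(\gamma\alpha_m)$ in $(C_j)$. For $m\leq3$, the condition $(C_j)$ follows from Theorem \ref{kernel} (1). For $m=4$, we have $j=0$, and $\ell=\nu(\alpha_4)$ is homogeneous of the odd degree $w-3$. It satisfies $\tr(\ell e^2)=0$ by (\ref{basic}) with $n=1$. Hence Theorem \ref{kernel} (2) applies.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{motivic}$]
We first show that $\nu$ kills $D_d$. We have $D_1=\Q+\Coef(\varphi)$. So Lemma \ref{generators} gives
\[
D_m=D_{m-1}+\sum_{j=0}^{m-1}\Coef(\varphi)^j\Coef(A_{m-j})\qquad(1\leq m\leq3).
\]
If $d\leq3$, then $\nu$ kills $D_d$ by Proposition \ref{vanishing}.

Let $d=4$. The same proposition shows that $\nu$ kills $\Coef(A_4)$ and $D_1D_3$. By Lemma \ref{generators}, it remains to show that $\nu$ kills $\Coef(\overline{\alpha}_2)^2$. Put $W=\nu(\alpha_2\cdot\alpha_2)\in\Sym^2(\fn_2)$, and use $(C_0)$ to write $\nu(\alpha_4)=[e,R]$ with $R\in\fn_3$. Since $\nu(\varphi\cdot\alpha_3)=0$, the equality (\ref{basic}) with $n=2$ reads
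\[
\tr\bigl((W+2a\cdot[e,R])\cdot e^2\bigr)=0.
\]
The traces of $\ad(e)(a\cdot R\cdot e^2)$ and $\ad(a)(R\cdot e^3)$ vanish, and therefore
\[
\tr(a\cdot[e,R]\cdot e^2)=\tr(z_1\cdot R\cdot e^2)=-\tfrac13\tr([a,R]\cdot e^3).
\]
So $Y=W\cdot e^2-\frac23[a,R]\cdot e^3\in\Sym(\fn)$ has trace zero. By Lemma \ref{operators} (1) and (2), the polynomial
\[
\cyc(\iota_tY)=2\cyc(W\cdot e-[a,R]\cdot e^2)
\]
vanishes on $t+u_0+\cdots+u_4=0$. It does not depend on $t$, so it is zero. Its part of degree one in the letter $z_0$ gives $\cyc(\nu(\overline{\alpha}_2\cdot\overline{\alpha}_2)e)=0$. Hence $\nu(\overline{\alpha}_2\cdot\overline{\alpha}_2)=0$ in $\Sym^2(\fn_2)$, which means that $\nu$ kills $\Coef(\overline{\alpha}_2)^2$.

As $\nu$ was arbitrary, $D_d\cap\cM_w\subset S_{d+1}+D_{d-1}$ for $1\leq d\leq4$ and positive $w\equiv d\pmod2$. This inclusion is trivial for $w=0$, and it holds for $w\not\equiv d\pmod 2$ by Proposition \ref{known} (2). By induction on $d$, we obtain $D_d\subset S_{d+1}$ for $d\leq4$. For even $w$, we then have $D_5\cap\cM_w=D_4\cap\cM_w\subset S_5$. The opposite inclusions are Proposition \ref{second trace} (1).
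\end{proof}

\begin{remark}\label{limit}
Proposition \ref{second trace} and Lemma \ref{generators} hold in all depths. To treat $d=5$ in odd weight by this method, one would need versions of Theorem \ref{kernel} for $m=5$ and for $m=4$ under weaker hypotheses, a version of Theorem \ref{rigidity} for $j=4$, and an argument for the products in $D_2D_3$. We have not obtained these.
\end{remark}

\section{Depth reductions of finite multiple zeta values}\label{sec:finite}
We transfer Theorem \ref{motivic} to $\cA$ by Proposition \ref{known} (4).

\begin{proof}[Proof of Theorem $\ref{parity}$]
Let $r=\dep(\bk)\leq6$ and $w=\wt(\bk)\equiv r\pmod2$. If $r=1$, then $\zeta_{\cS}^{\cM}(\bk)\in D_0\cap\cM_w=0$. If $r\geq2$, then Proposition \ref{second trace} (1), Proposition \ref{known} (2) and Theorem \ref{motivic} give
\[
\zeta_{\cS}^{\cM}(\bk)\in D_{r-1}\cap\cM_w=D_{r-2}\cap\cM_w=S_{r-1}\cap\cM_w.
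\]
Now apply the homomorphism $\cM\to\cA$.
\end{proof}

The harmonic product formula writes a product of FMZVs of depths $r_1,\dots,r_s$ in depth at most $r_1+\cdots+r_s$. In our range, this bound can be lowered by $s-1$.

\begin{theorem}\label{products}
Let $\bk_1,\dots,\bk_s$ be non-empty indices such that $d:=\sum_i(\dep(\bk_i)-1)\leq4$. Then $\zeta_{\cA}(\bk_1)\cdots\zeta_{\cA}(\bk_s)$ is a $\Q$-linear combination of FMZVs of weight $\sum_i\wt(\bk_i)$ and of depth at most $d+1$.
\end{theorem}

\begin{proof}
By Proposition \ref{second trace} (1), the product $\prod_i\zeta_{\cS}^{\cM}(\bk_i)$ is a homogeneous element of $D_d$. This space equals $S_{d+1}$ by Theorem \ref{motivic}.
\end{proof}

\begin{corollary}
Let $d\leq4$, and let $k_1,\dots,k_d$ be odd integers greater than $1$. Then the product of Bernoulli numbers $(B_{p-k_1}\cdots B_{p-k_d}\bmod p)_p\in\cA$ is a $\Q$-linear combination of FMZVs of weight $k_1+\cdots+k_d$ and of depth at most $d+1$.
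\end{corollary}

\begin{proof}
For odd $k\geq3$, we have $\zeta_{\cA}(k-1,1)=(B_{p-k}\bmod p)_p$ by \cite[Theorem 6.1]{Ho} or \cite[Theorem 3.1]{Zh}. So Theorem \ref{products} applies.
\end{proof}

\end{document}
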